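\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{mainthm}{Theorem~\ref{thm:main}}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CFK}{\mathit{CFK}}
\newcommand{\HFKhat}{\widehat{\mathit{HFK}}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}

\title{On the slope of Upsilon and right-veering monodromy: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

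\begin{abstract}
We give a short proof of the theorem of He, Hubbard and Truong that a fibered knot of genus $g$ in a rational homology sphere has right-veering monodromy if its Upsilon invariant has slope $-g$ somewhere in $[0,1)$. We use a Heegaard diagram built from two dual bases of arcs, which has only one generator in the top Alexander grading. The theorem then follows from a single coefficient of the differential.
\end{abstract}

\maketitle

\section{Introduction}

A fibered knot $K$ in a three-manifold $Y$ determines an open book $(\Sigma,\phi)$ and hence, through the Giroux correspondence, a contact structure $\xi_K$. Honda, Kazez and Mati\'c showed that tightness can be read from the way monodromies move arcs.

\begin{theorem}[\cite{HKM07}]
The tight contact structures are exactly those all of whose supporting open books have right-veering monodromy.
\end{theorem}

For a fibered knot in $S^3$, Hedden \cite{Hedden} proved that $\xi_K$ is tight exactly when $\tau(K)=g(K)$, so this equality forces $\phi$ to be right-veering. Now $-\tau(K)$ is the initial slope of the Upsilon invariant of Ozsv\'ath, Stipsicz and Szab\'o \cite{OSS}, and He, Hubbard and Truong found that the later slopes carry the same kind of information. Their theorem is the subject of this paper.

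\begin{theorem}[{\cite[Theorem 1.3]{HHT}}]\label{thm:main}
Let $Y$ be a rational homology sphere and $K\subset Y$ a null-homologous fibered knot, with fiber of genus $g$ and monodromy $\phi$. If $\Upsilon'_{K,\s}(t_0)=-g$ for some $\mathrm{Spin}^c$ structure $\s$ and some $t_0\in[0,1)$, then $\phi$ is right-veering.
\end{theorem}

The original proof, and the proof of a recent generalization by Truong \cite{Truong}, use the diagram of Baldwin and Vela-Vick \cite{BVV} for the mirror of $K$. That diagram has many generators in the extremal Alexander grading, and much of the work goes into disposing of them. One needs the theorem that the extremal knot Floer group has rank one \cite{OS05}; the theorem, proved by means of arcslides, that the contact generator spans this group \cite[Theorem 2.3]{BVV}; and a filtered change of basis \cite[Lemma 2.1]{Hom} that cancels the other generators while keeping track of this one. One then modifies a cycle realizing Upsilon and returns to $K$ by the mirror formula.

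The proof given here has none of these steps. We draw a diagram for $K$ itself with only one generator $\cc$ in the top grading. An arc sent to the left produces a vertical arrow of length one from $\cc$ to a generator $\yy$, and finger moves ensure that no arrow of length zero ends at $\yy$ (Proposition~\ref{prop:diagram}). For $t<1$ nothing can then cancel $\yy$, so $\cc$ is not the leading term of any cycle. Apart from the foundational facts listed in Section~\ref{sec:HF}, we quote only elementary facts about arcs on surfaces.

Several of the ideas come from earlier work. Dual arcs were used to get a unique extremal generator by Ozsv\'ath and Szab\'o \cite{OS05}, in a diagram of genus $2g+1$, and they also underlie \cite{LOT}. The doubled page and the bigon arising from an arc sent to the left are due to Honda, Kazez and Mati\'c \cite{HKM09}. Baldwin and Vela-Vick brought this bigon into knot Floer homology. Our Proposition~\ref{prop:diagram} is a chain-level form of their \cite[Theorem 1.8]{BVV}, whose converse is proved in \cite{BNS}, and we compute Alexander gradings as they do. Finger moves toward a basepoint are a familiar way of achieving admissibility, as in \cite{Juhasz}, and the inequality that brings in the condition $t<1$ is the one in \cite{HHT}. What we add is the combination of dual arcs with a finger that follows the arc sent to the left. This makes everything we need true of the Heegaard diagram itself.

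\section{Background on knot Floer homology}\label{sec:HF}

Throughout, $K$ is a null-homologous knot in a rational homology sphere $Y$, and coefficients lie in $\F_2$. Let $(S,\boldsymbol\alpha,\boldsymbol\beta,w,z)$ be a doubly pointed Heegaard diagram for $(Y,K)$. Thus $K$ is drawn on $S$ as an arc from $z$ to $w$ missing $\boldsymbol\alpha$, followed by an arc from $w$ to $z$ missing $\boldsymbol\beta$. (The opposite orientation convention only conjugates $\mathrm{Spin}^c$ structures, which does not affect Theorem~\ref{thm:main}.) Since $H_2(Y)=0$, the diagram is admissible, and there is at most one domain with $n_w=0$ from one given generator to another.

The complex $\CFK^\infty(Y,K)=\bigoplus_\s\CFK^\infty(Y,K,\s)$ of \cite{OS04,Ras} has a basis of triples $[\xx,i,j]$, where $\xx$ is a generator and $j-i$ equals its Alexander grading $A(\xx)$. The \emph{terms} of a chain are the triples that occur in it. The coefficient of $[\xx',i-k,j-l]$ in $\partial[\xx,i,j]$ counts index one holomorphic curves from $\xx$ to $\xx'$ with $n_w=k$ and $n_z=l$. The domain $D$ of such a curve is nonnegative, the part of $\partial D$ on $\boldsymbol\alpha$ runs from $\xx$ to $\xx'$, and $A(\xx)-A(\xx')=l-k$. We use three further standard facts.

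\begin{enumerate}[(F1)]
\item If $K$, drawn as above, bounds a subsurface $P\subset S$, then for all generators
\[A(\xx)-A(\xx')=\pm\bigl(|\xx\cap P|-|\xx'\cap P|\bigr),\]
with a sign independent of $\xx$ and $\xx'$ \cite[Lemma 2.3]{HP}. Up to sign, both sides are the linking number of $K$ with the cycle formed by the gradient trajectories through $\xx$ and $\xx'$.
\item If $K$ has a Seifert surface of genus $g$, then $\HFKhat(Y,K)$ vanishes in Alexander gradings greater than $g$ \cite[Theorem 5.1]{OS04}.
\item The curves may be counted in $S\times[0,1]\times\R$ \cite{Lipshitz}. Such a curve is a branched cover of the strip $[0,1]\times\R$, of degree the genus of $S$. On each component the projection to $S$ is either constant or, on the interior, open and of positive local degree \cite[Section 1 and Lemma 3.1]{Lipshitz}. In particular, a component with nonconstant projection maps into the closed support of the domain.
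\end{enumerate}

\section{The Upsilon invariant}

We use Livingston's description of Upsilon \cite{Liv}, which was extended to rational homology spheres in \cite{ACS}. For $t\in[0,2]$ put
\[f_t([\xx,i,j])=\Bigl(1-\frac t2\Bigr)i+\frac t2\,j.\]
A \emph{$t$-leading term} of a nonzero chain $\theta$ is a term on which $f_t$ is largest, and $F_t(\theta)$ denotes this largest value.

\begin{definition}
Set $\Upsilon_{K,\s}(t)=-2\min F_t(\theta)$, where $\theta$ ranges over the homologically nontrivial cycles of $\CFK^\infty(Y,K,\s)$ in Maslov grading $d(Y,\s)$. At $t=0$, the symbol $\Upsilon'_{K,\s}$ means the derivative from the right.
\end{definition}

This function can be computed from any diagram. We need only the usual interpretation of its slope (compare \cite[Theorem 7.1]{Liv}).

\begin{lemma}\label{lem:slope}
If $\Upsilon'_{K,\s}(t_0)=-g$ for some $t_0\in[0,1)$, then for some $t\in(0,1)$ there is a cycle with a $t$-leading term $[\xx,i,j]$ such that $A(\xx)=g$.
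\end{lemma}

\begin{proof}
Only finitely many triples have Maslov grading $d(Y,\s)$. So $\Upsilon_{K,\s}$ is continuous and piecewise linear, and at each $t$ it agrees with one of finitely many functions
\[-2f_t([\xx,i,j])=-2i-tA(\xx).\]
Choose an irrational $t\in(0,1)$ at which the slope is $-g$, and let $[\xx,i,j]$ be a $t$-leading term of a minimizing cycle. Distinct affine functions with integer coefficients take distinct values at $t$. Hence $\Upsilon_{K,\s}$ coincides near $t$ with the function attached to $[\xx,i,j]$, and $A(\xx)=g$.
\end{proof}

\section{Fibered knots}

From now on $K$ is fibered, with fiber $\Sigma$ of genus $g$ and monodromy $\phi$. Thus $Y$ is obtained from $\Sigma\times[0,1]$ by identifying $(x,1)$ with $(\phi(x),0)$ and collapsing $\partial\Sigma\times[0,1]$ to $K$.

\subsection{Right-veering monodromy}

The words left and right refer to the orientation of $\Sigma$. Near a boundary point we picture $\Sigma$ as the upper half-plane.

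\begin{definition}[\cite{HKM07}]
Let $b\subset\Sigma$ be a properly embedded arc starting at $p$. The map $\phi$ \emph{sends $b$ to the left at $p$} if $\phi(b)$ is not isotopic to $b$ rel endpoints and, when the two arcs intersect minimally, $\phi(b)$ leaves $p$ on the left of $b$. It is \emph{right-veering} if this happens for no arc.
\end{definition}

\begin{lemma}[{\cite[proof of Lemma 3.2]{HKM09}}]\label{lem:nonsep}
If $\phi$ is not right-veering, then it sends some nonseparating arc to the left at an endpoint.
\end{lemma}

\subsection{A Heegaard diagram from dual arcs}

\begin{proposition}\label{prop:diagram}
If $\phi$ is not right-veering, then $(Y,K)$ has a doubly pointed Heegaard diagram with generators $\cc$ and $\yy$ such that:
\begin{enumerate}[(a)]
\item every generator other than $\cc$ has Alexander grading less than $g$;
\item $[\yy,i,j-1]$ is a term of $\partial[\cc,i,j]$;
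\item $[\yy,i,j]$ is not a term of $\partial[\xx,i,j]$ for any generator $\xx$.
\end{enumerate}
\end{proposition}

We first construct the diagram, which is shown in Figure~\ref{fig:diagram}.

\medskip\noindent\emph{The arcs.}
By Lemma~\ref{lem:nonsep} there is a nonseparating arc $b_1$, from $p$ to $q$, which is sent to the left at $p$. Isotope $\phi$ so that $b_1$ and $\phi(b_1)$ intersect minimally. Complete $b_1$ to a basis $b_1,\dots,b_{2g}$, that is, a family of disjoint arcs cutting $\Sigma$ into a disk. Let $I_\alpha\subset\partial\Sigma$ be a short interval just to the left of $p$, with left end $w$ and right end $z$. The complementary interval $I_\beta$ contains the endpoints of all the $b_k$.

Choose an interior point $c_k$ of each $b_k$, with $c_1$ close to $p$. In the disk obtained by cutting along the $b_k$, join $I_\alpha$ to both copies of each $c_k$ by disjoint segments. These segments glue up to the dual basis $a_1,\dots,a_{2g}$: the arc $a_k$ has its endpoints in $I_\alpha$ and meets $b_1\cup\dots\cup b_{2g}$ only at $c_k$. We may take $a_1$ to begin with a short segment from a point next to $z$ to $c_1$, where it crosses $b_1$ from left to right. Since $\phi(b_1)$ leaves $p$ on the left of $b_1$, it crosses this short segment once, at a point $y$.

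\medskip\noindent\emph{The fingers.}
In the disk obtained by cutting along the $a_k$, choose paths to $w$, disjoint except at $w$, one from each side of each $a_k$ other than the right side of $a_1$. The path from the left side of $a_1$ starts at $c_1$, follows $b_1$ almost to $q$, and then runs alongside $I_\beta$ to $w$. The other paths need only avoid the small triangle between $z$ and $c_1$. Push a thin finger of $a_k$ along each of its paths, stopping just short of $w$, and call the resulting arc $a_k'$.

Let $r$ be the tip of the finger of $a_1'$, and let $\sigma\subset a_1'$ be the subarc from $y$ to $r$. Then:
\begin{itemize}
\item[$(*)$] If $e\neq y$ is a point of $\sigma\cap\phi(b_1)$, the subarcs of $\sigma$ and $\phi(b_1)$ from $y$ to $e$ are not homotopic rel endpoints in $\Sigma$.
\end{itemize}
Indeed, $e$ lies next to a point $e'\neq p$ of $b_1\cap\phi(b_1)$, possibly $q$. A homotopy would give one between the subarcs of $b_1$ and $\phi(b_1)$ from $p$ to $e'$. By the bigon criterion this is impossible for non-isotopic arcs that intersect minimally.

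\medskip\noindent\emph{The diagram.}
Let $S=\partial(\Sigma\times[0,\frac12])=\Sigma\cup-\Sigma$, where $\Sigma$ is the page at level $\frac12$ and $-\Sigma$ is the page at level $0$. Put
\[\alpha_k=a_k\cup a_k',\qquad \beta_k=b_k\cup\phi(b_k),\]
with the first arc of each union in $\Sigma$ and the second in $-\Sigma$. From now on $y$, $r$ and $\sigma$ lie in $-\Sigma$. These curves are complete systems of meridians for $\Sigma\times[0,\frac12]$ and $\Sigma\times[\frac12,1]$, respectively. Since $I_\beta$ misses $\boldsymbol\alpha$ and $I_\alpha$ misses $\boldsymbol\beta$, we have a doubly pointed diagram for $K=I_\beta\cup I_\alpha$. Set
\[\cc=\{c_1,c_2,\dots,c_{2g}\},\qquad \yy=\{y,c_2,\dots,c_{2g}\}.\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1,font=\small]
\fill[gray!25] (0,1.2)--(-1.5,1.2)--(-1.5,-1.2)--(-0.9,-1.2)--(0,0)--cycle;
\draw[gray] (-5.6,0)--(2.4,0) node[right,black]{$K$};
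\draw[blue,thick] (0,2) node[above]{$b_1$}--(0,0)--(-1.65,-2.2) node[below]{$\phi(b_1)$};
\draw[blue,dotted] (0,0)--(0,-2.2);
\draw[red,thick] (1.5,1.2) node[right]{$a_1$}--(-1.5,1.2)--(-1.5,-1.2)--(-0.15,-1.2)--(-0.15,-2.2);
\draw[red,thick] (0.15,-2.2)--(0.15,-1.2)--(1.5,-1.2) node[right]{$a_1'$};
\draw[red,thick] (-5.6,-0.2)--(-4.1,-0.2) arc (90:-90:0.15)--(-5.6,-0.5);
\foreach \u in {-2,-2.4,-2.8} \draw[red,thick] (\u,-0.5)--(\u,0.5);
\fill (0,1.2) circle (1.6pt) node[above right]{$c_1$};
\fill (-0.9,-1.2) circle (1.6pt);
\node at (-0.8,-1.45) {$y$};
\fill (0,0) circle (1.2pt) node[above right]{$p$};
\fill (-0.9,0) circle (1.6pt) node[above]{$z$};
\fill (-3.4,0) circle (1.6pt) node[above]{$w$};
\fill (-3.95,-0.35) circle (1.2pt) node[below right]{$r$};
\node at (-0.5,0.75) {$R$};
\node[red] at (-0.38,-1.9) {$\sigma$};
\node at (-4.8,1.4) {$\Sigma$};
\node at (-4.8,-1.6) {$-\Sigma$};
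\end{tikzpicture}
\caption{The surface $S$ near $p$, with $\boldsymbol\alpha$ in red and $\boldsymbol\beta$ in blue. The dotted copy of $b_1$ is not part of the diagram. It guides the finger of $a_1'$, which leaves at the bottom and returns on the left. The other fingers are not drawn.}
\label{fig:diagram}
\end{figure}

\begin{proof}[Proof of Proposition~\ref{prop:diagram}]
The region $R$ containing $z$ is a bigon, and its oriented boundary runs along $\alpha_1$ from $c_1$ to $y$. So $R$ is the unique domain from $\cc$ to $\yy$ with $n_w=0$. It has $n_z=1$, and by the Riemann mapping theorem it has one holomorphic representative up to translation. This proves (b).

Apply (F1) with $P=\Sigma$. The sign is determined by $A(\cc)-A(\yy)=1$, and we get
\begin{equation}\label{eq:alex}
A(\xx)=A(\cc)-|\xx\cap(-\Sigma)|.
\end{equation}
The only intersection points in $\Sigma$ are the $c_k$, so every generator other than $\cc$ has grading less than $A(\cc)$. Being alone in its grading, $\cc$ is nonzero in $\HFKhat(Y,K)$. Hence $A(\cc)\le g$ by (F2), which proves (a).

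For (c), suppose there is a holomorphic curve from some $\xx\neq\yy$ to $\yy$ whose domain $D$ has $n_z=n_w=0$. Then $A(\xx)=A(\yy)$, so by \eqref{eq:alex} exactly one coordinate of $\xx$ lies in $-\Sigma$, and the rest are among the $c_k$. Let $e$ be the coordinate of $\xx$ on $\alpha_1$. We have $e\neq y$, as otherwise $\xx=\yy$.

Orient the $\alpha_k$, giving $\alpha_1$ the direction of $\partial R$. Along each edge of $\boldsymbol\alpha$, let $\kappa$ be the coefficient of that edge in $\partial D$, which is the difference of the multiplicities of $D$ on its two sides. Recall that $D\ge0$ and that $D$ vanishes at $z$ and $w$. Hence $\kappa\le0$ on the edge of $R$, and $\kappa\ge0$ at $r$, where the region of $w$ lies on the opposite side of $\alpha_1$. As we travel along $\alpha_1$, the value of $\kappa$ falls by one at $y$, rises by one at $e$, and is otherwise constant. Therefore $e$ lies on $\sigma$, and $\kappa=0$ on $\alpha_1$ except between $y$ and $e$.

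In particular $e\in-\Sigma$, so $\xx=\{e,c_2,\dots,c_{2g}\}$ and $e\in\sigma\cap\phi(b_1)$. For $k\ge2$ it follows that $\kappa$ is constant on $\alpha_k$. It is zero there, because the two fingers of $a_k'$ put the region of $w$ on both sides of $\alpha_k$. Thus the multiplicity of $D$ does not change across any of the arcs $a_1,\dots,a_{2g}$ in $\Sigma$. The complement of the $b_k$ in $\Sigma$ is connected and contains $z$, so $D$ vanishes on $\Sigma$.

By (F3), the components of the curve asymptotic to $c_2,\dots,c_{2g}$ are constant strips. The remaining component covers $[0,1]\times\R$ with degree one, so it is a disk, and it projects into $-\Sigma$. It gives a homotopy between the subarcs of $\sigma$ and $\phi(b_1)$ from $y$ to $e$, contradicting $(*)$.
\end{proof}

\section{The main theorem}

We repeat the statement before proving it.

\begin{mainthm}
If $\Upsilon'_{K,\s}(t_0)=-g$ for some $\s$ and some $t_0\in[0,1)$, then $\phi$ is right-veering.
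\end{mainthm}

\begin{proof}
Suppose that $\phi$ is not right-veering, and use the diagram of Proposition~\ref{prop:diagram}. By Lemma~\ref{lem:slope} and part (a), for some $t\in(0,1)$ there is a cycle $\theta$ with a $t$-leading term $[\cc,i,j]$, where $j-i=g$. We compute the coefficient of $[\yy,i,j-1]$ in $\partial\theta$.

A term $[\xx,i',j']$ of $\theta$ can contribute only if $i'\ge i$ and $j'\ge j-1$. Since $[\cc,i,j]$ is a leading term,
\[\Bigl(1-\frac t2\Bigr)(i'-i)+\frac t2\,(j'-j)\le0.\]
If $i'>i$, the left side is at least $1-t>0$. So $i'=i$, and $j'$ is $j-1$ or $j$. The terms with $j'=j-1$ contribute nothing, by (c). The only term with $j'=j$ is $[\cc,i,j]$, by (a), and it contributes $1$, by (b). Hence $\partial\theta\neq0$, a contradiction.
\end{proof}

\section{An example}

The simplest knot with non-right-veering monodromy shows how the argument stops working past $t=1$.

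\begin{example}
The complex of the left-handed trefoil has a model with three generators $\cc,\yy,\xx$, in Alexander gradings $1,0,-1$, and
\[\partial[\cc,i,i+1]=\partial[\xx,i+1,i]=[\yy,i,i].\]
The only nonzero cycle in Maslov grading $0$ is $[\cc,-1,0]+[\xx,0,-1]$. Its second term, which is needed to cancel $\yy$, is the leading one for $t<1$, and there $\Upsilon(t)=t$. For $t>1$ the first term leads, and $\Upsilon(t)=2-t$ has slope $-g$. So the conclusion of Theorem~\ref{thm:main} can fail for every $t_0>1$.
\end{example}

\end{document}
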